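# Signaling Games for Vector Sources: Generic Quantization of Equilibria in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cheap talk between a biased encoder and a decoder for a source in $\mathbb R^n$ under quadratic costs. For $n=1$, Crawford and Sobel showed that every Nash equilibrium is quantized. For $n\ge2$ this can fail, since the encoder may reveal a component of the source orthogonal to the bias. We prove that such failures are exceptional in every dimension. For a residual set of source densities, every Nash equilibrium is quantized, simultaneously for all nonzero bias vectors. No regularity is imposed on the policies. Moreover, on an open and dense set of densities, a bounded number of bins carries all but a prescribed fraction of the probability in every equilibrium. For $n=2$ we give an explicit necessary condition for a non-quantized equilibrium, and deduce that quantization is also generic among smooth densities and among log-concave densities. A bivariate Gaussian source has a non-quantized equilibrium if and only if the bias is an eigenvector of the covariance matrix.

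**Index Terms.** Cheap talk, signaling games, Nash equilibrium, vector quantization, genericity, log-concave distributions.

## I. Introduction

In a cheap talk game an informed encoder sends a costless message to a decoder, whose decision affects both players. Crawford and Sobel [1] discovered that, for a scalar source, any nonzero bias forces the encoder to quantize, although the channel could carry the source exactly. Kazıklı, Sarıtaş, Gezici, Linder and Yüksel [2] built on this fact to determine the possible numbers of bins for scalar log-concave sources. For vector sources the fact itself is lost: there are examples with linear equilibria and a continuum of decoder actions [3], [4]. This paper shows that quantization is nevertheless the typical behavior in every dimension.

### A. Problem Definition

We address three problems.

*1) Quantized Nature of Equilibria:* A bias vector in $\mathbb R^n$ leaves $n-1$ directions on which the players agree. The known non-quantized equilibria exploit these directions through some independence or symmetry of the source. For other sources one might hope to recover such equilibria by bending the set of actions, splitting it into layers, or combining a continuum with infinitely many bins. Is this possible for a typical source?

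*2) Number of Bins:* For bounded scalar sources the bias limits the number of bins, and hence the rate of communication. Does it impose such a limit for vector sources?

*3) Specific Sources:* For a given source, such as a correlated Gaussian vector, can one decide whether all equilibria are quantized?

### B. Preliminaries

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be closed and convex with nonempty interior, for example $[0,1]^n$ or $\mathbb R^n$. Let $\mathcal D$ be the set of probability densities that vanish outside $\Omega$ and have finite second moment. It is complete under the metric
$$\int(1+|m|^2)\,|f(m)-\tilde f(m)|\,dm .$$
For bounded $\Omega$ this is equivalent to total variation. A subset is *residual* if it contains a countable intersection of open dense sets. We write $|\cdot|$ for Euclidean norms and for Lebesgue measure.

The source $M$ has density $f\in\mathcal D$. The encoder and decoder choose Borel maps $\gamma^e,\gamma^d:\mathbb R^n\to\mathbb R^n$, and the action is $U=\gamma^d(\gamma^e(M))$. Their costs are $\mathbb E|M-U-b|^2$ and $\mathbb E|M-U|^2$, respectively, where $b\in\mathbb R^n$ is the bias. The policies form a *Nash equilibrium* if each minimizes its owner's cost given the other.

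For a nonempty closed set $A$ and $u\in A$, the *cell* of $u$ is the closed convex set
$$C(u)=\{m:\ |m-b-u|\le|m-b-v|\ \text{ for all }v\in A\}.$$
At a Nash equilibrium, with $A$ the support of $U$, the nearest neighbor and centroid conditions hold:
$$U\in A,\qquad M\in C(U),\qquad \mathbb E[M\mid U]=U\qquad\text{a.s.}\tag{1}$$
The nearest neighbor condition follows by comparing $U$ with a countable dense subset of the range of $\gamma^d$.

Every nearest point of $A$ to $x$ is a subgradient at $x$ of the finite convex function
$$V(x)=\sup_{v\in A}\big(x\cdot v-\tfrac12|v|^2\big).$$
Hence Lebesgue almost every point lies in exactly one cell. It follows that (1), for any closed $A$, describes a Nash equilibrium: take a Borel nearest point map $\pi$ onto $A$, and set $\gamma^e(m)=\pi(m-b)$ and $\gamma^d=\pi$. Randomized encoders also lead to (1), so our results cover them.

**Definition 1.** An equilibrium is *quantized* if $U$ lies almost surely in a countable set. Its *bins* are the cells of the atoms of $U$. We denote by $\mathcal Q$ the set of $f\in\mathcal D$ such that, for every $b\ne0$, every Nash equilibrium is quantized.

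**Definition 2.** Let $\eta\in(0,1)$ and let $\mathbb B\subset\mathbb R^n\setminus\{0\}$ be compact. We denote by $N_{\max}(f,\mathbb B,\eta)$ the least $N\le\infty$ such that, in every Nash equilibrium with $b\in\mathbb B$, some set of at most $N$ actions has probability at least $1-\eta$. If no finite $N$ works, its value is $\infty$.

### C. Related Literature

Battaglini [5] showed how directions orthogonal to the bias support communication when there are two senders. For one sender, the closest predecessor of our work is that of Levy and Razin [6], [7]. They observed that information about one coordinate spills over to the others, and they identified the knife-edge nature of communication under large conflicts. Their limits on communication concern lexicographic preferences or large biases. The spillover idea is theirs; here the bias is arbitrary and may be as small as one likes.

Sarıtaş, Yüksel and Gezici [3] exhibited non-quantized equilibria in the present model. Kazıklı, Gezici and Yüksel [4] proved a pairwise inequality for equilibrium actions, which we use. They also showed that a connected set of actions in the plane is orthogonal to the bias, and they characterized linear equilibria for two i.i.d. components. These results leave open curved and totally disconnected action sets.

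Informative equilibria are constructed from rankings in [8], for state-independent preferences in [9], and for a uniform planar source in [10]. Lipnowski and Ravid [11] study linear decoders with different weights on errors, and [12] treats Gaussian sources under commitment. Park [13] proves generic finiteness of equilibrium outcomes in finite cheap talk games.

We borrow three ideas from other areas. The centroid condition along a manifold involves its curvature, as in the theory of principal curves [14], [15]. Weak limits of oscillating products are handled by compensated compactness [16]. We select a perturbation by penalization, in the spirit of smooth variational principles [17].

### D. Contributions

(i) We prove that $\mathcal Q$ is residual in every dimension (Theorem 4).

(ii) We prove that $N_{\max}(f,\mathbb B,\eta)$ is finite on an open dense set of densities (Theorem 5).

(iii) For $n=2$ we give an explicit test for quantization (Theorem 6), and we prove genericity among smooth and among log-concave densities (Theorem 7).

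(iv) We determine exactly when a bivariate Gaussian source has a non-quantized equilibrium (Theorem 8).

## II. Some Relevant Prior Results

The first two results describe the scalar case.

**Theorem 1** ([1, Theorem 1], [3, Theorem 3.2]). *For a scalar source and $b\ne0$, every Nash equilibrium is quantized. If the source is bounded, the number of bins is bounded over all equilibria.*

**Theorem 2** ([2, Theorem 4]). *A scalar log-concave source with support $\mathbb R$ has exactly one equilibrium with $N$ bins for each $N\ge1$.*

Theorem 1 holds because distinct scalar actions are at least $2|b|$ apart. No such separation holds for $n\ge2$, as the next result illustrates.

**Theorem 3** ([4, Theorem 13]). *Let $n=2$, let the components of $M$ be i.i.d., and let $b_1b_2\ne0$ and $|b_1|\ne|b_2|$. An informative equilibrium with a linear encoder exists if and only if the source is Gaussian.*

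Theorem 3 concerns linear encoders. The results below concern all Borel policies.

## III. Nash Equilibria for Generic Sources in Any Dimension

### A. Quantized Nature of Equilibria

The following is our main result.

**Theorem 4.** *For every $n\ge2$ and every $\Omega$, the set $\mathcal Q$ is residual in $\mathcal D$. That is, for a generic source density and every $b\ne0$, every Nash equilibrium is quantized, with at most countably many convex bins.*

*Proof:* See Section VI-C.

The theorem rests on a count of equations. A non-quantized equilibrium contains a subset of positive measure of a $k$-dimensional surface of actions, where $1\le k\le n-1$. The centroid condition imposes $n-k$ equations along this surface. The surface must stay orthogonal to $b$, so only $n-k-1$ functions are available to solve them.

This count is not a proof. The subset may be a Cantor set, and the actions in its gaps, as well as distant actions, may rearrange themselves when the source changes. We control all these responses by one bounded energy. At a suitably chosen source, a rapid oscillation of amplitude $s$ raises the minimal energy by only $O(s^2)$. All rearrangements then have second order effects, and the missing degree of freedom gives a contradiction at first order.

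**Remark 1.** For $\Omega=\mathbb R^n$, "residual" cannot be improved to "open and dense". Take a compactly supported density and mix in, with small weight, the uniform density on a distant cube with an edge parallel to $b$. It is an equilibrium to pool the original support and, on the cube, to reveal the coordinates orthogonal to $b$. Thus the complement of $\mathcal Q$ is dense.

**Remark 2.** Sources in $\mathcal Q$ can have informative equilibria. Let $\Omega=\mathbb R^n$, and let $f$ be close to the uniform density on $N$ unit balls whose centers are more than $2|b|+4$ apart. The centroid map is continuous and maps the set of codebooks with one point in each closed ball into itself. Brouwer's theorem gives an equilibrium with $N$ bins.

### B. Number of Bins

By Theorem 2, the exact number of bins can be unbounded even for $n=1$. Once bins of small total probability are ignored, a bound holds and is stable under perturbation of the source.

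**Theorem 5.** *Fix $\mathbb B$ and $\eta$. If all Nash equilibria for $f$ with $b\in\mathbb B$ are quantized, then $N_{\max}(\cdot,\mathbb B,\eta)$ is bounded on a neighborhood of $f$. In particular, it is finite on an open dense subset of $\mathcal D$.*

*Proof:* See Section VI-D.

This open set contains a dense set of smooth densities. For each of its members, every equilibrium action can be described with $\lceil\log_2N_{\max}\rceil$ bits and error probability at most $\eta$.

## IV. Nash Equilibria for Planar Sources: Smooth, Log-Concave and Gaussian Cases

In this section $\Omega=\mathbb R^2$. Given $b\ne0$, we use orthonormal coordinates $(x,t)$ in which $b=(0,|b|)$. We call $f$ *regular* if it is positive and smooth, and it and all its derivatives decay faster than every power of $|m|$.

### A. Smooth and Log-Concave Distributions

The next theorem reduces the search over all equilibria to a condition with finitely many parameters.

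**Theorem 6.** *Suppose that a regular $f$ has a non-quantized equilibrium with bias $b\ne0$. Then there are $x_0,h\in\mathbb R$ and functions $a,c$ with the following properties:*

*(i) $a$ is $-\infty$, a constant, or a quadratic with negative leading coefficient;*

*(ii) $c$ is $+\infty$, a constant, or a quadratic with positive leading coefficient;*

*(iii) $a(x_0)<h<c(x_0)$, and the function*
$$G(x)=\int_{a(x)}^{c(x)}(t-h)f(x,t)\,dt\tag{2}$$
*vanishes at $x_0$ together with all its derivatives.*

*Proof:* See Section VI-E.

**Theorem 7.** *(i) Let $f$ be regular. For Lebesgue almost every polynomial $p$ of degree at most $10$, the density proportional to $f(m)\exp\big(p(m)e^{-|m|^2}\big)$ belongs to $\mathcal Q$.*

*(ii) The log-concave densities in $\mathcal Q$ form a residual subset of the space of log-concave densities on $\mathbb R^2$.*

*Proof:* See Section VI-F.

### B. Gaussian Distribution

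**Theorem 8.** *Let $M$ be Gaussian in $\mathbb R^2$ with nonsingular covariance $\Sigma$, and let $b\ne0$. A non-quantized Nash equilibrium exists if and only if $b$ is an eigenvector of $\Sigma$.*

*Proof:* See Section VI-G.

For example, if the components are independent with unequal variances and $b_1b_2\ne0$, then every equilibrium is quantized. The linear equilibrium of Theorem 3 thus has no non-quantized replacement after any change in one of the variances. Equilibria with every finite number of bins still exist, by Theorem 2 applied to a principal component.

## V. Concluding Remarks

The quantization theorem of Crawford and Sobel holds for quadratic costs in every dimension, outside a meager set of source densities. In the plane it also holds generically among smooth and log-concave sources, and the Gaussian exceptions are explicit. For $n\ge3$ our proof uses perturbations that have small mass but are highly concentrated. It therefore does not decide whether Theorems 7 and 8 have analogues in those dimensions. We also do not determine whether a generic bounded source can have infinitely many bins.

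## VI. Proofs

### A. Auxiliary Results

We use the area and coarea formulas for Lipschitz maps [18, Ch. 3] and the following two theorems.

**Fact 1** (Alexandrov; see [19, Theorem 14.25]). A finite convex function $V$ on $\mathbb R^n$ is differentiable at almost every $x$, and for almost every $x$ there is a symmetric matrix $H(x)$ such that
$$\nabla V(x')=\nabla V(x)+H(x)(x'-x)+o(|x'-x|)$$
as $x'\to x$ through points of differentiability.

**Fact 2** (Liu and Tai [20]). Let $w_0$ be measurable on a measurable set $E\subset\mathbb R^k$. Suppose that for almost every $y\in E$ there is an affine $\ell_y$ with $|w_0(y')-\ell_y(y')|=O(|y'-y|^2)$ as $y'\to y$ in $E$. Then $w_0$ agrees with a $C^2$ function on $\mathbb R^k$ outside a subset of $E$ of arbitrarily small measure.

It is convenient to translate the cells:
$$C_0(u)=C(u)-u-b=\{\nu:\ 2\nu\cdot(v-u)\le|v-u|^2\ \text{ for all }v\in A\}.$$
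Part (i) of the next lemma is [4, Lemma 7].

**Lemma 1.** *At a Nash equilibrium, with $A$ the support of $U$, the following hold.*

*(i) $2|b\cdot(v-u)|\le|v-u|^2$ for all $u,v\in A$. Equivalently, $\pm b\in C_0(u)$.*

*(ii) Almost surely, $U\in\operatorname{int}\Omega$, and $C_0(U)$ contains both $\nu=M-b-U$ and $-\epsilon\nu$ for some $\epsilon>0$.*

*(iii) For each $v\in A$, $\ \mathbb E\big[\,|(M-U)\cdot(v-U)|\ \big|\ U\big]\le2|v-U|^2$.*

*Proof:* For almost every $u$, the conditional law of $M$ given $U=u$ is carried by $C(u)\cap\operatorname{int}\Omega$ and has mean $u$. Thus $u\in\operatorname{int}\Omega$ and $-b\in C_0(u)$. The latter extends to all $u\in A$ by continuity. Exchanging $u$ and $v$ gives (i).

The mean of a probability measure lies in the relative interior of the closed convex hull of its support. Hence, for $m$ in the conditional support, $u-\delta(m-u)\in C(u)$ for some $\delta>0$. This says that $-(1+\delta)b-\delta\nu\in C_0(u)$. A convex combination with $b$ gives $-\delta\nu/(2+\delta)\in C_0(u)$, which proves (ii).

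Finally, $(M-U)\cdot(v-U)=(\nu+b)\cdot(v-U)$ is at most $|v-U|^2$ and has conditional mean zero. This gives (iii). ∎

We will pass to limits in which the source is singular. Let $\mu$ be a finite measure with finite second moment. We call $(b,A)$ an *equilibrium pair for $\mu$* if there is a measure $P$ on pairs $(m,u)$, with first marginal $\mu$, such that
$$u\in A\text{ and }m\in C(u)\quad P\text{-a.e.},\qquad \int(m-u)\,\phi(u)\,dP=0\tag{3}$$
for all bounded Borel $\phi$. This notion is unchanged when $\mu$ is multiplied by a positive constant. For a density it is just (1).

**Lemma 2.** *Let $\mu_j\to\mu$ weakly with bounded second moments, and let $b_j\to b$. Let $(b_j,A_j)$ be an equilibrium pair for $\mu_j$ with measure $P_j$, and suppose that $\operatorname{dist}(0,A_j)$ is bounded. Then, along a subsequence, $\operatorname{dist}(\cdot,A_j)\to\operatorname{dist}(\cdot,A)$ locally uniformly for a closed set $A$, $P_j\to P$ weakly, and $(b,A)$ is an equilibrium pair for $\mu$ with measure $P$.*

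*Proof:* The Arzelà–Ascoli theorem gives a limit of the distance functions, and this limit is the distance to its zero set $A$. On the support of $P_j$ we have $|u|\le2|m-b_j|+\operatorname{dist}(0,A_j)$. So the $P_j$ have bounded second moments, and a subsequence converges.

Every point of the support of $P$ is a limit of points of the supports of the $P_j$. This gives the first condition in (3). The second passes to the limit for bounded continuous $\phi$ by uniform integrability, and then holds for all bounded Borel $\phi$. ∎

### B. Structure of Non-Quantized Equilibria

A *type* $\iota$ consists of the following data:

- a division of the $n$ coordinates into groups of sizes $k\ge1$ and $d\ge1$, according to which we write $m=(\xi,t)$ and $b=(b',\beta)$;
- closed balls $B,B'\subset\mathbb R^k$ and $Z\subset\mathbb R^d$, with rational centers and positive rational radii, such that $B'\times Z\subset\operatorname{int}\Omega$;
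- an integer $K\ge1$ and a rational $\tau>0$.

There are countably many types. Let $3Z$ be the ball concentric with $Z$ of three times the radius. For a $C^1$ map $w:B\to\mathbb R^d$ put
$$u(y)=(y,w(y)),\qquad \sigma(y,t)=y-Dw(y)^T(t-w(y)).$$
As $t$ varies, $(\sigma(y,t),t)$ runs over the affine normal space to the graph of $w$ at $u(y)$.

**Definition 3.** A *sheet* of type $\iota$ is a tuple $\Lambda=(b,A,E,w)$, with $A$ closed and $E\subset B$ compact, such that:

(S1) $|\beta|\ge1/K$ and $|E|\ge1/K$, while $|b|$, $|w|$, $|Dw|$ and the Lipschitz constant of $Dw$ are at most $K$.

(S2) For $y\in E$, we have $u(y)\in A$, $\ b'+Dw(y)^T\beta=0$, and $w(y)+\tau\beta\in Z$.

(S3) For $y\in E$, we have $(\sigma(y,t),t)\in C(u(y))$ for all $t\in3Z$, and $\sigma(y,t)\in B'$ for all $t\in Z$.

A measure $\mu$ *admits* $\Lambda$ if $(b,A)$ is an equilibrium pair for $\mu$. We denote by $\mathcal B_\iota$ the set of measures that admit a sheet of type $\iota$.

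**Lemma 3.** *Let $\mu_j\to\mu$ weakly with bounded second moments, and let $\mu_j$ admit a sheet $\Lambda_j$ of type $\iota$. Along a subsequence, $b_j\to b$, $A_j\to A$ as in Lemma 2, $E_j\to E$ in the Hausdorff metric, and $w_j\to w$ in $C^1(B)$. The limit is a sheet of type $\iota$ admitted by $\mu$.*

*Proof:* Use Lemma 2, the compactness of the Hausdorff metric, and the Arzelà–Ascoli theorem. Every neighborhood of $E$ eventually contains $E_j$, so $|E|\ge1/K$. The other conditions are closed under these limits. ∎

**Lemma 4.** *If $f\in\mathcal D$ has a non-quantized equilibrium with $b\ne0$, then $f\in\mathcal B_\iota$ for some $\iota$.*

*Proof:* Let $A$ be the support of $U$ and let $\pi=\nabla V$, so that $U=\pi(M-b)$ almost surely. For an integer $l$, let $X_l$ be the set of points $x$ at which Fact 1 holds, $\pi(x)\in\operatorname{int}\Omega$, and
$$|(x-\pi(x))\cdot(v-\pi(x))|\le l\,|v-\pi(x)|^2\qquad\text{for all }v\in A.\tag{4}$$
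By Lemma 1(ii), almost surely $M-b$ belongs to some $X_l$ and is a density point of it.

*Step 1: Tangent directions.* Let $x\in X_l$ be a density point and let $u=\pi(x)$. Suppose that $v_i\in A\setminus\{u\}$, $\delta_i=|v_i-u|\to0$, and $(v_i-u)/\delta_i\to e$. We claim that $e$ lies in the range of $H(x)$.

Let $z\in\ker H(x)$. Choose $x_i\in X_l$ with $x_i=x+\delta_iz+o(\delta_i)$. Then $u_i=\pi(x_i)=u+o(\delta_i)$. Put $\nu=x-u$ and $\nu_i=x_i-u_i$, so that $\nu_i-\nu=\delta_iz+o(\delta_i)$. By (4),
$$|(\nu_i-\nu)\cdot(v_i-u)|\le|\nu_i\cdot(v_i-u_i)|+|\nu_i\cdot(u-u_i)|+|\nu\cdot(v_i-u)|\le(2l+o(1))\delta_i^2 .$$
Hence $|z\cdot e|\le2l$ for every $z$ in the kernel. This forces $e\perp\ker H(x)$ and proves the claim.

In particular, if $H(x)=0$ then $u$ is isolated in $A$. Isolated points are countable and the equilibrium is not quantized. So, for some $l$ and some $k\ge1$, the density points of $X_l$ at which $H$ has rank $k$ form a set of positive measure. Lemma 1(i) gives $H(x)b=0$, so $d=n-k\ge1$.

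*Step 2: A graph of positive measure.* For each such $x$, some projection $\operatorname{pr}$ onto $k$ coordinates is injective on the range of $H(x)$. By Step 1 and Fact 1, there is an integer $L$ such that
$$|v-\pi(x)|\le L\,|\operatorname{pr}(v-\pi(x))|,\qquad|\pi(x')-\pi(x)|\le L|x'-x|$$
whenever $v\in A$, $|v-\pi(x)|<1/L$, $|x'-x|<1/L$ and $\pi(x')$ is defined. Choose a compact set $X$ of such points, of positive measure and diameter less than $L^{-2}$, on which the same $\operatorname{pr}$ and $L$ work. Then $\pi$ is Lipschitz on $X$, and $\pi(X)$ is the graph of a Lipschitz map $w_0:E_0\to\mathbb R^d$ with $E_0\subset\mathbb R^k$ compact.

The derivative of $\operatorname{pr}\circ\pi$ has rank $k$ on $X$. By the coarea formula, the set $E_1$ of $y\in E_0$ whose fiber in $X$ has positive $d$-dimensional Hausdorff measure satisfies $|E_1|>0$. For $y\in E_1$ and $u=(y,w_0(y))$, consider the linear space
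$$\mathcal N(y)=\Big\{\nu:\ \sup_{v\in A\setminus\{u\}}\frac{|\nu\cdot(v-u)|}{|v-u|^2}<\infty\Big\}.$$
It contains $b$. By (4), $u+\mathcal N(y)$ contains the fiber, so $\dim\mathcal N(y)\ge d$.

Almost every $y\in E_1$ is a density point of $E_0$ at which a fixed Lipschitz extension of $w_0$ is differentiable. There $\mathcal N(y)$ is orthogonal to the tangent space of the graph. Comparing dimensions,
$$\mathcal N(y)=\{(-Dw_0(y)^Tz,\ z):\ z\in\mathbb R^d\}.\tag{5}$$
Taking $v$ on the graph in the definition of $\mathcal N(y)$ now gives
$$w_0(y')-w_0(y)-Dw_0(y)(y'-y)=O(|y'-y|^2),\qquad y'\in E_0.$$
By Fact 2, $w_0$ equals a $C^2$ map $w$ on a set $E_2\subset E_1$ of positive measure. After removing a null set, $Dw=Dw_0$ and (5) hold on $E_2$.

*Step 3: The sheet.* Let $y\in E_2$ and $u=u(y)$. Since $b\in\mathcal N(y)$, we have $b'+Dw(y)^T\beta=0$, and so $\beta\ne0$. The convex set $C_0(u)$ contains $-b$ and a neighborhood of $0$ in $\mathcal N(y)$. Hence, for $0<\tau\le1$, the cell $C(u)$ contains a neighborhood of $u+\tau b$ in $u+\mathcal N(y)$.

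Choose a rational $\tau$ so small that $u+\tau b\in\operatorname{int}\Omega$. Then (S2) and (S3) hold at $y$ for suitable small rational balls $B'$ and $Z$. One choice of $(\tau,B',Z)$ works on a bounded set of $y$ of positive outer measure. Both conditions are closed in $y$, so we take $E$ to be the closure of that set. Finally, take $B$ and $K$ large. ∎

For $z\in\mathbb R^d$ write $z\cdot D^2w=\sum_iz_iD^2w_i$. Wherever $Dw$ is differentiable, the derivative of $\sigma$ in $y$ is the symmetric matrix
$$S(y,t)=I+Dw^TDw-(t-w)\cdot D^2w .$$
Let $T(y)=\{t:(\sigma(y,t),t)\in C(u(y))\}$. Let $E^*$ be the set of density points of $E$ at which $Dw$ is differentiable. It has full measure in $E$.

**Lemma 5.** *Let $\Lambda$ be a sheet.*

*(i) For $y\in E^*$, we have $\beta\cdot D^2w(y)=0$ and $C(u(y))=\{(\sigma(y,t),t):t\in T(y)\}$. Moreover, $S(y,t)\succeq0$ for $t\in T(y)$, and $S(y,t)\succeq\frac12I$ for $t\in Z$.*

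*(ii) For $y\in E$ and $t\in Z$, the point $(\sigma(y,t),t)$ lies in no cell other than $C(u(y))$. In particular, $\sigma(\cdot,t)$ is injective on $E$.*

*(iii) Let $\kappa$ be Lebesgue measure on $\mathbb R^d$ plus unit masses at finitely many points of $Z$. Let $F\ge0$ be bounded and Borel with compact support. If $\mu=F(\xi,t)\,d\xi\,\kappa(dt)$ admits $\Lambda$, then for almost every $y\in E$,*
$$\int_{T(y)}(t-w(y))\,F(\sigma(y,t),t)\,\det S(y,t)\,\kappa(dt)=0.\tag{6}$$

*Proof:* (i) The function $Dw^T\beta$ is constant on $E$, so its derivative vanishes on $E^*$. If $m=(\xi,t)\in C(u(y))$, then $y$ minimizes $\frac12|m-b-u(\cdot)|^2$ over $E$. The gradient of this function at $y$ is $\sigma(y,t)-\xi$, and its Hessian is $S(y,t)+\beta\cdot D^2w=S(y,t)$. Since $y$ is a density point, the gradient vanishes and the Hessian is positive semidefinite.

The matrix $S(y,\cdot)$ is affine, is positive semidefinite on $3Z$, and is at least $I$ at $t_0=w(y)+\tau\beta\in Z$. Each $t\in Z$ is the midpoint of $t_0$ and $2t-t_0\in3Z$. Hence $S(y,t)\succeq\frac12I$.

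(ii) By (S2), $u(y)+b$ lies in the normal space at $u(y)$. Put $\nu=(\sigma(y,t),t)-u(y)-b$. By (S3), $(1+\epsilon)\nu\in C_0(u(y))$ for small $\epsilon>0$. Therefore $2\nu\cdot(v-u(y))<|v-u(y)|^2$ for every other $v\in A$.

(iii) Let $E'\subset E^*$ be compact, and let $W$ be the union of the cells $C(u(y))$ with $y\in E'$. Then $\mu$-almost every $m\in W$ lies in only one cell, say $C(u(y_m))$. This holds for the absolutely continuous part by Section I-B, and for the singular part by (i) and (ii). Taking $\phi$ in (3) to be the indicator of $u(E')$ gives
$$\int_W(t-w(y_m))\,d\mu=0.$$
Apply the area formula to $\sigma(\cdot,t)$ for each fixed $t$, and integrate against $\kappa$. The multiplicity is one at $\mu$-almost every point of $W$, and $\det S\ge0$ by (i). So the left side of (6) has integral zero over $E'$. Since $E'$ is arbitrary, (6) follows. ∎

### C. Proof of Theorem 4

By Lemma 4, the sets $\mathcal B_\iota\cap\mathcal D$ cover $\mathcal D\setminus\mathcal Q$. By Lemma 3 they are closed. It suffices to show that each has empty interior. Suppose instead that $\mathcal B_\iota$ contains a nonempty open set $\mathcal O\subset\mathcal D$. All sheets below have type $\iota$.

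*Step 1: A family of singular sources.* Choose $f_0\in\mathcal O$ that is continuous, has compact support in $\operatorname{int}\Omega$, and is positive on $B'\times Z$. Such densities are dense in $\mathcal D$. Fix $R$ with $|t|\le R$ on the support of $f_0$.

Consider distinct points $t_1,\dots,t_r\in Z$ and a number $0<\varepsilon\le1/(2r)$, to be fixed shortly. Let $\mathcal G$ be the set of tuples $g=(g_1,\dots,g_r)$ of continuous functions $B'\to[-1,1]$. Let $\kappa$ be Lebesgue measure plus unit masses at the $t_\alpha$. Put $\mu_g=F_g(\xi,t)\,d\xi\,\kappa(dt)$, where
$$F_g(\xi,t)=\begin{cases}\varepsilon\,(1+g_\alpha(\xi))\,\mathbf 1_{B'}(\xi),&t=t_\alpha,\\ f_0(\xi,t),&\text{otherwise.}\end{cases}$$
Thus $\mu_g$ is $f_0$ plus small masses on $r$ parallel $k$-dimensional discs.

For a sheet and $y\in E^*$, write $z=t-w(y)$, $\ z_\alpha=t_\alpha-w(y)$, and $p_\alpha=S(y,t_\alpha)e_1$. With $\operatorname{adj}$ denoting the adjugate, define the $d\times d$ matrix
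$$Q_\alpha(y)=\int_{T(y)}zz^T\,\big(p_\alpha^T\operatorname{adj}S(y,t)\,p_\alpha\big)\,F_g(\sigma(y,t),t)\,\kappa(dt).$$
There are constants $q_\pm>0$, *depending only on $\iota$ and $f_0$*, such that
$$q_-I\preceq Q_\alpha(y)\preceq q_+I.$$
The upper bound follows from (S1) and $2\varepsilon r\le1$. For the lower bound, the integrand is positive semidefinite by Lemma 5(i), so we may keep only the Lebesgue integral over $Z$. There $\operatorname{adj}S\succeq2^{1-k}I$, $|p_\alpha|\ge\frac12$, and $f_0\ge\min_{B'\times Z}f_0$. Also $\int_Zzz^Tdt$ is bounded below by a positive multiple of $I$, whatever the value of $w(y)$.

Now fix the $t_\alpha$ so that each point of $Z$ is within $q_-\tau/(2q_+K)$ of one of them. By (S2), for each $y\in E^*$ some $z_\alpha$ is within this distance of $\tau\beta$. For that $\alpha$,
$$\beta^TQ_\alpha^{-1}z_\alpha\ \ge\ \frac{\tau|\beta|^2}{q_+}-\frac{\tau|\beta|}{2q_+K}\ \ge\ \frac{\tau}{2q_+K^2}.\tag{7}$$

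To fix $\varepsilon$, spread the mass on the $\alpha$th disc uniformly over a small ball around $t_\alpha$ in the $t$ variable, and normalize. If $\varepsilon$ is small enough, the resulting density lies in $\mathcal O$ for all $g$ and all small radii. Fix such an $\varepsilon$. Letting the radius tend to zero, Lemma 3 shows that $\mu_g\in\mathcal B_\iota$ for every $g\in\mathcal G$.

*Step 2: The energy.* For a sheet $\Lambda$, define a compact set and an energy by
$$\mathcal C=\{(y,t):y\in E,\ t\in T(y),\ |t|\le R\},\qquad\mathcal E(\Lambda)=\int_B|D^2w|^2\,dy-|\mathcal C|.$$
By (S1), $|\mathcal E|\le\bar{\mathcal E}$ for a constant $\bar{\mathcal E}$. Let $\mathcal E(g)$ be the infimum of $\mathcal E(\Lambda)$ over the sheets admitted by $\mu_g$. Put
$$\|g\|^2=\sum_\alpha\int_{B'}g_\alpha^2,\qquad\lambda=2^{k+1}K(2\bar{\mathcal E}+1).$$

Let $0<s\le\frac12$. Choose $g\in\mathcal G$ at which $\mathcal E(g)-\lambda\|g\|^2$ is within $s^2$ of its supremum. Comparison with the zero tuple gives
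$$\|g\|^2\le\frac1{2^{k+1}K}.\tag{8}$$
From now on, constants in $O(\cdot)$ do not depend on $s$, on $g$, or on the index $j$ below. The symbol $o(1)$ refers to $j\to\infty$ with $s$ fixed, uniformly in $y$ and $|t|\le R$.

Define
$$g^j_\alpha(\xi)=g_\alpha(\xi)+s\,\big(1-g_\alpha(\xi)^2\big)\cos(j^\alpha\xi_1),\qquad\alpha=1,\dots,r.$$
Since $s\le\frac12$, we have $g^j\in\mathcal G$. By the Riemann–Lebesgue lemma, $\mu_{g^j}\to\mu_g$ weakly and $\|g^j\|^2\le\|g\|^2+O(s^2)+o(1)$. The choice of $g$ then gives
$$\mathcal E(g^j)\le\mathcal E(g)+O(s^2)+o(1).$$

Choose sheets $\Lambda_j$ admitted by $\mu_{g^j}$ with $\mathcal E(\Lambda_j)\le\mathcal E(g^j)+1/j$. Objects belonging to $\Lambda_j$ carry the subscript $j$. By Lemma 3, along a subsequence these sheets converge to a sheet $\Lambda$ admitted by $\mu_g$. Since $\mathcal E(\Lambda)\ge\mathcal E(g)$,
$$\mathcal E(\Lambda_j)-\mathcal E(\Lambda)\le O(s^2)+o(1).$$

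Put $\Delta_j=D^2w_j-D^2w$. This sequence is uniformly bounded and tends weakly to zero, so
$$\int_B|D^2w_j|^2-\int_B|D^2w|^2=\int_B|\Delta_j|^2+o(1).$$
Every limit of points of the $\mathcal C_j$ lies in $\mathcal C$, so $|\mathcal C_j\setminus\mathcal C|\to0$. Also $(E\setminus E_j)\times Z\subset\mathcal C\setminus\mathcal C_j$. Together these give
$$\int_B|\Delta_j|^2+|\mathcal C\,\triangle\,\mathcal C_j|+|E\setminus E_j|\ \le\ O(s^2)+o(1).\tag{9}$$

*Step 3: Linearizing the centroid condition.* For functions on $E$, write $X_j\approx Y_j$ if $\limsup_j\int_E|X_j-Y_j|=O(s^2)$. We use the same notation for functions independent of $j$. This relation is preserved by multiplication by uniformly bounded functions and by passage to weak* limits in $L^\infty(E)$.

Let $\psi_{\alpha j}(y)$ be the first coordinate of $\sigma_j(y,t_\alpha)$. These functions are uniformly Lipschitz on $B$. Put
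$$\varphi_{\alpha j}=\cos(j^\alpha\psi_{\alpha j}),\qquad a_\alpha(y)=1-g_\alpha(\sigma(y,t_\alpha))^2,\qquad c_\alpha(y)=\varepsilon\,a_\alpha(y)\det S(y,t_\alpha),$$
where the last two functions are defined on $E$. Since $w_j\to w$ in $C^1$, we have $S_j=S-z\cdot\Delta_j+o(1)$. Hence
$$\det S_j=\det S-\operatorname{tr}\big(\operatorname{adj}S\ (z\cdot\Delta_j)\big)+O(|\Delta_j|^2)+o(1).$$
For $y\in E\cap E_j$, the continuity of $g$ gives
$$F_{g^j}(\sigma_j(y,t_\alpha),t_\alpha)=F_g(\sigma(y,t_\alpha),t_\alpha)+s\,\varepsilon\,a_\alpha\varphi_{\alpha j}+o(1).$$
At all other $t$, the continuity of $f_0$ gives $F_{g^j}(\sigma_j,t)=F_g(\sigma,t)+o(1)$.

Subtract equation (6) for $\Lambda$ from equation (6) for $\Lambda_j$ on $E\cap E_j$. All integrands are uniformly bounded and vanish for $|t|>R$. By (9), replacing $T_j(y)$ by $T(y)$ causes an error $\approx0$; note that both sets contain every $t_\alpha$. The terms of size $|\Delta_j|^2$ or $s|\Delta_j|$ are also $\approx0$, as is any bounded function supported on $E\setminus E_j$. We obtain
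$$\mathcal L_y[\Delta_j]\approx s\sum_{\gamma=1}^rc_\gamma z_\gamma\varphi_{\gamma j},\tag{10}$$
where
$$\mathcal L_y[\Delta]=\int_{T(y)}z\,\operatorname{tr}\big(\operatorname{adj}S\ (z\cdot\Delta)\big)\,F_g(\sigma(y,t),t)\,\kappa(dt).$$

By Lemma 5(i), $\beta\cdot\Delta_j=(\beta-\beta_j)\cdot D^2w_j$ almost everywhere on $E\cap E_j$. Therefore
$$\beta\cdot\Delta_j\approx0.\tag{11}$$
This is the degree of freedom removed by the bias.

*Step 4: Isolating one oscillation.* Pass to a further subsequence along which
$$\varphi_{\alpha j}\Delta_j\rightharpoonup W_\alpha,\qquad\varphi_{\alpha j}\varphi_{\gamma j}\rightharpoonup\omega_{\alpha\gamma}$$
weak* in $L^\infty(B)$, for all $\alpha$ and $\gamma$. Put $\chi_{\alpha j}=j^{-\alpha}\sin(j^\alpha\psi_{\alpha j})$. Then $\nabla\chi_{\alpha j}=\varphi_{\alpha j}\nabla\psi_{\alpha j}$. Almost everywhere on $E$,
$$\nabla\psi_{\alpha j}=S_j(\cdot,t_\alpha)e_1=p_\alpha+O(|\Delta_j|)+o(1),\qquad p_{\alpha1}\ge\tfrac12.\tag{12}$$

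For $\alpha>\gamma$ we have
$$\varphi_{\gamma j}\varphi_{\alpha j}\,\partial_1\psi_{\alpha j}=\partial_1(\varphi_{\gamma j}\chi_{\alpha j})-\chi_{\alpha j}\,\partial_1\varphi_{\gamma j}.$$
The right side tends to zero in distributions, because $\chi_{\alpha j}=O(j^{-\alpha})$ and $\partial_1\varphi_{\gamma j}=O(j^\gamma)$. So does
$$(2\varphi_{\alpha j}^2-1)\,\partial_1\psi_{\alpha j}=\partial_1\big[\sin(2j^\alpha\psi_{\alpha j})/(2j^\alpha)\big].$$
Both left sides are bounded, so they tend to zero weak*. By (9), $\int_E|\Delta_j|\le O(s)+o(1)$. Hence (12) yields, for all $\alpha$ and $\gamma$,
$$\int_E\big|\omega_{\alpha\gamma}-\tfrac12\delta_{\alpha\gamma}\big|=O(s).\tag{13}$$

Next fix $\alpha$, a component $i\le d$, and indices $l,l'\le k$. The functions $h_j=\partial_l(w_j-w)_i$ are uniformly Lipschitz and tend to zero uniformly. In distributions,
$$\partial_1\chi_{\alpha j}\,\partial_{l'}h_j-\partial_{l'}\chi_{\alpha j}\,\partial_1h_j=\partial_{l'}(h_j\,\partial_1\chi_{\alpha j})-\partial_1(h_j\,\partial_{l'}\chi_{\alpha j})\longrightarrow0 .$$
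The left side is bounded, so it tends to zero weak*. By (12), on $E$ it equals
$$\varphi_{\alpha j}\big(p_{\alpha1}(\Delta^i_j)_{ll'}-p_{\alpha l'}(\Delta^i_j)_{l1}\big)+O(|\Delta_j|^2)+o(1).$$
Hence $p_{\alpha1}(W^i_\alpha)_{ll'}\approx p_{\alpha l'}(W^i_\alpha)_{l1}$. Apply this twice, using the symmetry of $W^i_\alpha$. The result is
$$W^i_\alpha\approx\zeta^i_\alpha\,p_\alpha p_\alpha^T,\qquad\text{where }\ \zeta^i_\alpha=(W^i_\alpha)_{11}/p_{\alpha1}^2 .$$
Consequently $\mathcal L_y[W_\alpha]\approx Q_\alpha\zeta_\alpha$.

Now multiply (10) and (11) by $\varphi_{\alpha j}$ and take weak* limits. In view of (13),
$$Q_\alpha\zeta_\alpha\approx\tfrac s2\,c_\alpha z_\alpha,\qquad\beta\cdot\zeta_\alpha\approx0.\tag{14}$$

*Step 5: The contradiction.* Multiply the first relation in (14) by $\beta^TQ_\alpha^{-1}$, use the second, and divide by $s$. This gives
$$\sum_\alpha\int_Ec_\alpha\,\big|\beta^TQ_\alpha^{-1}z_\alpha\big|\,dy=O(s).$$
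By (7) and $\det S(y,t_\alpha)\ge2^{-k}$, it follows that $\int_E\min_\alpha a_\alpha\,dy=O(s)$.

On the other hand, $\sigma(\cdot,t_\alpha)$ maps $E$ injectively into $B'$ with Jacobian at least $2^{-k}$. The area formula and (8) give
$$\int_E\min_\alpha a_\alpha\,dy\ \ge\ |E|-\sum_\alpha\int_Eg_\alpha(\sigma(y,t_\alpha))^2\,dy\ \ge\ \frac1K-2^k\|g\|^2\ \ge\ \frac1{2K}.$$
For small $s$ this is a contradiction. ∎

### D. Proof of Theorem 5

Suppose the first assertion fails. Then there are $f_j\to f$, biases $b_j\to b\in\mathbb B$, and equilibria $(M_j,U_j)$ in which no $j$ actions have total probability at least $1-\eta$. Let $A_j$ be the support of $U_j$. Since $\mathbb E|U_j|^2\le\mathbb E|M_j|^2$, Lemma 2 applies. Along a subsequence, $(M_j,U_j)$ converges in law to a pair $(M,U)$ satisfying (1) for $f$ and $b$. This is a Nash equilibrium, so it is quantized. Choose $N$ atoms of $U$ with total probability greater than $1-\eta$.

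Fix one such atom $u$. If $\rho_j\to0$ slowly enough, the law of $(M_j,U_j)$ restricted to $\{|U_j-u|\le\rho_j\}$ converges weakly to the law of $(M,U)$ restricted to $\{U=u\}$. Let $\delta_j$ be the diameter of $\{v\in A_j:|v-u|\le\rho_j\}$.

Suppose that $\delta_j>0$ for infinitely many $j$. Choose $v_j,v_j'$ attaining the diameter, and assume that $e_j=(v_j'-v_j)/\delta_j\to e$. Lemma 1(iii), applied to $v_j$ and $v_j'$, gives
$$\mathbb E\big[\,|(M_j-U_j)\cdot e_j|\ \mathbf 1\{|U_j-u|\le\rho_j\}\big]\le4\delta_j\to0 .$$
Thus $(M-u)\cdot e=0$ almost surely on $\{U=u\}$. This is impossible, since $M$ has a density.

So for large $j$ the ball contains a single action, whose probability tends to $\Pr(U=u)$. Applying this to all $N$ atoms contradicts the choice of the equilibria. The second assertion follows because $\mathcal Q$ is dense by Theorem 4. ∎

### E. Proof of Theorem 6

Put $\beta=|b|$ and let $A$ be the support of $U$. By Lemma 1(i), each cell $C(u)$ contains the vertical segment $[u,u+2b]$. Let $A_1$ be the set of actions whose cells have empty interior. Such a cell lies on the vertical line through its action. The other cells have disjoint interiors, so $A\setminus A_1$ is countable. Hence $\Pr(U\in A_1)>0$.

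Lemma 1(i) also gives
$$|v_2-u_2|\le(v_1-u_1)^2/\beta\qquad\text{if }u,v\in A\text{ and }|v_2-u_2|\le\beta.\tag{15}$$
Choose a compact subset of $A_1$ of positive probability that lies in a horizontal strip of height $\beta$. By (15) it is a graph $\{(x,h(x)):x\in E\}$. When $U$ lies on this graph, $M$ and $U$ have the same first coordinate, so $|E|>0$.

The cell of $(x,h(x))$ is a vertical interval with endpoints $a_x\ge-\infty$ and $c_x\le\infty$. By (1) and Fubini's theorem,
$$\int_{a_x}^{c_x}(t-h(x))\,f(x,t)\,dt=0\tag{16}$$
for almost every $x\in E$. Since $c_x\ge h(x)+2\beta$ and $f>0$, equation (16) implies $a_x<h(x)<c_x$.

Fix a density point $x$ of $E$ at which (16) holds, and put $h=h(x)$ and $u=(x,h)$. For $v\in A$ with $v_2\ne h$, the encoder at $(x,t)$ is indifferent between $u$ and $v$ when $t$ equals
$$q(x;h,v)=\beta+h+\frac{|v-u|^2}{2(v_2-h)}=\beta+\frac{h+v_2}2+\frac{(x-v_1)^2}{2(v_2-h)}.$$
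Thus $c_x$ is the infimum of $q$ over actions with $v_2>h$, and $a_x$ is the supremum over actions with $v_2<h$.

We claim that a finite endpoint is attained. Clearly $|q|\to\infty$ if $|v|\to\infty$, or if $v$ tends to a point of height $h$ other than $u$. Suppose that $v\to u$. Since $x$ is a density point, points of $E$ divide the interval between $x$ and $v_1$ into pieces of length $o(|v_1-x|)$. Summing (15) over these pieces gives $v_2-h=o(|v_1-x|^2)$. So again $|q|\to\infty$, and the claim follows because $A$ is closed.

If $v$ attains an endpoint, that endpoint lies in $C(v)$. Hence either $v$ belongs to the countable set $A\setminus A_1$, or $v_1=x$. We can therefore choose an uncountable $E'\subset E$ on which (16) holds and each of the two endpoints has one of the following forms throughout:

- it is infinite;
- it equals $q(x;h(x),v)$ for a single fixed $v$;
- it equals $\beta+(h(x)+\ell(x))/2$, where the actions $(x,\ell(x))$ lie in a fixed strip of height $\beta$.

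After removing a countable set, $E'$ has no isolated points.

Let $\theta(x)$ consist of $h(x)$ and the functions $\ell(x)$ that occur. By (15), $|\theta(x')-\theta(x)|=O(|x'-x|^2)$ on $E'$. Let $G(x,\theta)$ be the integral in (16), with endpoints given by the formulas above and with $\theta$ treated as an independent variable. Since $f$ is regular, $G$ is smooth near each point $(x,\theta(x))$.

We have $G(x,\theta(x))=0$ on $E'$. Suppose that $\partial_x^iG(x,\theta(x))=0$ on $E'$. Taking difference quotients along $E'$, in which the change of $\theta$ is of second order, gives $\partial_x^{i+1}G(x,\theta(x))=0$ on $E'$. By induction, all these derivatives vanish. For any $x_0\in E'$, the function $G(\cdot,\theta(x_0))$ has the required form. ∎

### F. Proof of Theorem 7

(i) Put $f_p=f\exp(p\,e^{-|m|^2})$. After normalization it is regular, and normalization does not affect the vanishing of (2). Consider separately the four cases in which each of $a$ and $c$ is finite or infinite. Let $\vartheta$ collect the angle of $b$, the numbers $x_0$ and $h$, and the coefficients of the finite endpoints, regarded as arbitrary polynomials of degree at most two. Subject to $a(x_0)<h<c(x_0)$, the parameter $\vartheta$ ranges over a manifold of dimension at most $9$.

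With $G$ computed from $f_p$, the map
$$\Psi(p,\vartheta)=\big(G(x_0),G'(x_0),\dots,G^{(9)}(x_0)\big)\in\mathbb R^{10}$$
is smooth. For $0\le i\le9$, the derivative of $G$ with respect to $p$ in the direction $(x-x_0)^i(t-h)$ is
$$(x-x_0)^i\int_{a(x)}^{c(x)}(t-h)^2e^{-x^2-t^2}f_p(x,t)\,dt.$$
The integral is positive at $x_0$. These ten directions therefore give a triangular matrix with nonzero diagonal, so $\Psi$ is a submersion.

The manifold $\Psi^{-1}(0)$ thus has smaller dimension than the space of polynomials $p$. Its projection onto that space is Lebesgue null. Theorem 6 now gives (i).

(ii) The log-concave densities form a closed subset of $\mathcal D$. Each of them is a limit of densities obtained by convolving with a narrow Gaussian, multiplying by $e^{-\delta|m|^2}$ with small $\delta>0$, and normalizing. These approximations are regular, and their logarithms have Hessian at most $-2\delta I$. They therefore remain log-concave under the perturbation in (i) when $p$ is small. So the positive members of $\mathcal Q$ are dense among log-concave densities.

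A positive member of $\mathcal Q$ admits no sheet. Indeed, a sheet would give a Nash equilibrium. By Lemma 5 and the area formula, $\{(\sigma(y,t),t):y\in E^*,\ t\in Z\}$ has positive volume. On this set the action has a cell of volume zero, so it is not an atom, and the equilibrium is not quantized.

Hence each closed set $\mathcal B_\iota\cap\mathcal D$ is nowhere dense among log-concave densities. Lemma 4 completes the proof. ∎

### G. Proof of Theorem 8

Write $M=(M_1,M_2)$ in the coordinates $(x,t)$. If $b$ is an eigenvector of $\Sigma$, the two components are independent. Then $U=(M_1,\mathbb EM_2)$ satisfies (1) and is not quantized. This is the linear equilibrium of [3], [4].

Otherwise, given $M_1=x$, the variable $M_2$ is Gaussian with mean $\rho x+t_0$ and variance $\varsigma^2$, where $\rho\ne0$. Suppose that a non-quantized equilibrium exists. The function $G$ of Theorem 6 is real analytic, since it is built from polynomials, Gaussian densities and Gaussian distribution functions. Hence $G\equiv0$.

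There is $\delta>0$ such that $a(x)<h$ and $c(x)\ge h+\delta$ for all large $|x|$. Put $\lambda_x=(\rho x+t_0-h)/\varsigma^2$. For large $|x|$,
$$\frac{G(x)}{f(x,h)}\ \ge\ \int_0^\delta z\,e^{\lambda_xz-z^2/(2\varsigma^2)}\,dz-\int_0^\infty z\,e^{-\lambda_xz-z^2/(2\varsigma^2)}\,dz .$$
As $\rho x\to+\infty$, the first integral tends to infinity and the second tends to zero. This contradicts $G\equiv0$. ∎
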